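\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\Gal}{\mathrm{Gal}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
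\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $K$ be an imaginary quadratic field, let $p=\fp\fp^\ast$ be any split prime, and let $K_\infty$ be the $\BZ_p$-extension of $K$ ramified only at $\fp$. For $L/K$ finite abelian, the $\fp$-ramified Iwasawa module $X(LK_\infty)$ is known to be finitely generated over $\BZ_p$. We prove that its rank is at most $C(K,p,\epsilon)[L:K](N\ff)^{1+\epsilon}$, where $\ff$ is the part of the conductor of $L$ prime to $\fp$. We also give a completely explicit bound. For $p=2$ and the Hilbert class field of $\BQ(\sqrt{-q})$, with $q\equiv 7 \bmod 8$ prime, it is $h!\,(4\sqrt q/\pi)^h$, where $h$ is the class number.
\end{abstract}

\title[Bounds for $\lambda$ in split prime $\BZ_p$-extensions]{A nearly linear bound for Iwasawa's $\lambda$-invariant in split prime $\BZ_p$-extensions}
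\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be an imaginary quadratic field with ring of integers $\CO$, discriminant $d_K$, class number $h$ and $w$ roots of unity. Take a prime $p$, possibly $2$, such that
$$
p\CO=\fp\fp^\ast,\qquad \fp\neq\fp^\ast,
$$
and denote by $K_\infty$ the $\BZ_p$-extension of $K$ in which only $\fp$ ramifies. For a finite extension $L$ of $K$, set $L_\infty=LK_\infty$, and let $M(L_\infty)$ be its largest abelian pro-$p$ extension with no ramification away from $\fp$. Define
$$
X(L_\infty)=\Gal(M(L_\infty)/L_\infty),\qquad \lambda(L)=\dim_{\BQ_p}X(L_\infty)\otimes_{\BZ_p}\BQ_p .
$$
The main theorem of Choi, Kezuka and Li \cite{CKL} is that $X(H_\infty)$ is finitely generated over $\BZ_2$ when $p=2$ and $H$ is the Hilbert class field of $\BQ(\sqrt{-q})$, for a prime $q\equiv 7\bmod 8$. Finite generation is in fact known for every abelian $L/K$. This is due to Gillard \cite{Gi} and Schneps \cite{Sch} for $p\geq5$, and to Oukhaba--Vigui\'e \cite{OV} and Cri\c{s}an--M\"uller \cite{CM} for all $p$. As $X(L_\infty)$ has no non-zero finite submodule \cite[end of \S4]{Gr}, it follows that $X(L_\infty)\simeq\BZ_p^{\lambda(L)}$. These theorems do not estimate the number of generators. Our main result does.

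\begin{thm}\label{thm1.1}
Let $\ff$ be an ideal of $\CO$ prime to $\fp$, and let $L$ be a finite extension of $K$ inside the ray class field $K(\ff\fp^\infty)$. Then, for every $\epsilon>0$,
$$
\lambda(L)\leq C(K,p,\epsilon)\,[L:K]\,(N\ff)^{1+\epsilon}.
$$
If $p\nmid[L:K]$, then $\lambda(L)\leq C\,[L:K]\,N\ff\,(\log 3N\ff)^{C}$ for an effectively computable constant $C=C(K,p)$.
\end{thm}

\noindent The exponent of $N\ff$ depends on neither $p$ nor $K$. We show in \S6 that it cannot be taken less than $1$, provided the least completely split primes in the layers of $K_\infty/K$ have the expected size. The next theorem is weaker in the conductor, but has no unspecified constant. Write $\varphi(\ff)=\#(\CO/\ff)^\times$, and put $r=h(p-1)/w$ if $p$ is odd and $r=h$ if $p=2$.

\begin{thm}\label{thm1.2}
{\rm (i)} If $\ff\neq\CO$ in Theorem \ref{thm1.1}, then
$$
\lambda(L)\leq p\,[L:K]\;r!\,\bigl(4\varphi(\ff)\sqrt{|d_K|}/\pi\bigr)^r .
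$$
{\rm (ii)} Let $p=2$ and $K=\BQ(\sqrt{-q})$ with $q\equiv7\bmod 8$ prime, and let $H$ be the Hilbert class field of $K$. Then $X(H_\infty)$ is a free $\BZ_2$-module of rank less than
$$
h!\,(4\sqrt q/\pi)^h .
$$
If $h$ is a prime with primitive root $2$, the rank is less than $2hq$.
\end{thm}

The non-abelian applications in \cite{CKL} also become quantitative.

\begin{cor}\label{cor1.3}
Let $L$ be as in Theorem \ref{thm1.1}, and let $J/L$ be cyclic of degree $p$ and unramified outside $\ff\fp$. Then $X(J_\infty)$ is generated over $\BZ_p$ by at most $C(K,p,\epsilon)[J:K](N\ff)^{1+\epsilon}$ elements. In the setting of Theorem \ref{thm1.2}\,{\rm(ii)}, for any quadratic extension $J/H$, at most $2\,h!\,(4\sqrt q/\pi)^h+2t$ generators are needed, where $t$ counts the primes of $H_\infty$ not above $\fp$ which ramify in $J_\infty$.
\end{cor}

\noindent We do not prove finite generation for arbitrary finite extensions of $K$. Also, the table in \cite[\S5]{CKL} suggests that our dependence on $q$ is far from the truth.

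We start, like the papers above, from the idea of Sinnott \cite{Si}, adapted to elliptic curves in \cite{Gi} and \cite{Sch}, of studying a $p$-adic $L$-function modulo $p$ through the poles of rational functions. In the cyclotomic case, Rosenberg \cite{Ro} and Angl\`es \cite{An} made Sinnott's method effective, with bounds whose exponent grows with $p$; see also \cite{JL}. Theorem \ref{thm1.2} is an elliptic counterpart of their results, and we know of no earlier bound of this kind for $K_\infty$. Theorem \ref{thm1.1} needs a different argument, given in \S4, which uses the residue theorem and coherent cohomology on powers of an elliptic curve.

\medskip
\section{Reduction of the $\fp$-adic $L$-function modulo $p$}

In this section we show that a large $\lambda$-invariant forces a relation between elliptic functions on a large infinitesimal subgroup. Embed $\overline K$ in $\BC$, and in $\BC_p$ so that $\CO_\fp=\BZ_p$. Let $W$ be the valuation ring of $\BC_p$ and $\BF$ its residue field. Write $\BZ_p^\times=\Delta\times U$, where $\Delta$ is finite and $U=1+p^e\BZ_p$, with $e=1$ for odd $p$ and $e=2$ for $p=2$. Thus $r=h\,\#\Delta/w$.

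Let $\ff\neq\CO$ be prime to $\fp$, and put $\CG=\Gal(K(\ff\fp^\infty)/K)$. Choose an elliptic curve $E/\overline K$ with a Weierstrass equation having good reduction over $W$ and period lattice of the form $\Omega\ff$. Fix an isomorphism $\widehat{\mathbb G}_m\simeq\widehat E$ over $W$. If $\tau$ is the parameter of $\widehat{\mathbb G}_m$ and $z$ is the additive parameter of $E$, it reads $z=\Omega_p\log(1+\tau)$ with $\Omega_p\in W^\times$. The $\fp$-adic $L$-function of modulus $\ff$ is the measure $\nu_\ff$ on $\CG$ determined by
\begin{equation}\label{2.1}
\Omega_p^{-k}\int_\CG\varepsilon\,d\nu_\ff=\Omega^{-k}(k-1)!\Bigl(1-\frac{\varepsilon(\fp)}p\Bigr)\sum_{(\fb,\ff)=1}\varepsilon(\fb)^{-1}
\end{equation}
for all Gr\"ossencharacters $\varepsilon$ of conductor dividing $\ff$ and type $(k,0)$ with $k\geq3$ \cite[Theorem II.4.12]{dS}. Other choices of the periods only translate $\nu_\ff$ by an element of $\CG$, which will not matter.

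Let $\gamma$ be a topological generator of $\Gamma=\Gal(K_\infty/K)$. For a character $\chi$ of $\CG$ of finite order, let $G_{\chi,\ff}$ be the image of $\chi\nu_\ff$ in $W[[\Gamma]]=W[[\gamma-1]]$. We only use characters which are either trivial or do not factor through $\Gamma$. Writing $\sigma_\fb$ for the Artin symbol of $\fb$, we have by the same reference, up to a unit,
\begin{equation}\label{2.2}
G_{\chi,\ff}=(\gamma-1)^{-\delta}\,G_\chi\prod_\fl\bigl(1-\chi(\fl)^{-1}\sigma_\fl^{-1}\bigr).
\end{equation}
Here $G_\chi$ is the primitive Iwasawa power series, $\fl$ runs over the primes dividing $\ff$ at which $\chi$ is unramified, and $\delta$ is $1$ for $\chi=1$ and $0$ otherwise. In particular $G_\chi$ divides $G_{\chi,\ff}$.

For such a series $G$, let $\lambda(G)$ be its number of zeros in the open unit disc, and let $\ord G$ be the order of vanishing of its reduction in $\BF[[\gamma-1]]$. These agree when $\ord G$ is finite. Hence
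\begin{equation}\label{2.3}
\lambda(G_\chi)\leq\ord G_{\chi,\ff}.
\end{equation}
The right hand side is unchanged if $\chi$ is replaced by its component of order prime to $p$. We shall use the following part of the one-variable main conjecture. For odd $p$ it follows from \cite[III.1.10, III.2.1]{dS} and Vigui\'e's extension \cite[Theorem 1.1]{Vi} of Rubin's work. For $p=2$ see \cite[Theorems 1.1 and 1.2]{Mu}, and \cite{Ke} for the field $H$.

\begin{thm}\label{thm2.1}
Let $L/K$ be finite abelian, and let $\chi$ as above factor through $\Gal(L_\infty/K)$. The $\chi$-eigenspace of $\Gal(L_\infty/K_\infty)$ on $X(L_\infty)\otimes\BC_p$ has dimension $\lambda(G_\chi)$. Thus $\lambda(L)=\sum_\chi\lambda(G_\chi)$, with one $\chi$ extending each character of $\Gal(L_\infty/K_\infty)$.
\end{thm}

We next express $\nu_\ff$ through the $\wp$-function. Let $\fC$ be a set of integral ideals prime to $\ff\fp$ representing the ideal classes, with $\CO\in\fC$. Let $P_\ff\in E[\ff]$ be the image of $\Omega$, and let $x_E$ be the first Weierstrass coordinate. For $\fa\in\fC$ and $a\in(\CO/\ff)^\times$, the function
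$$
F_{\fa,a}(P)=\sum_{R\in E[\fa]}x_E(P-aP_\ff-R)
$$
differs by a constant from $\wp(z-a\Omega,\Omega\ff\fa^{-1})$. None of its poles reduces to $0$, so it expands as $\int_{\BZ_p}(1+\tau)^x\,d\mu_{\fa,a}(x)$ for a $W$-valued measure $\mu_{\fa,a}$. Restricting a measure to $p\BZ_p$ amounts to averaging the function over translations by $E[\fp]$. Differentiating $k-2$ times, we find for $k\geq3$ that
\begin{equation}\label{2.4}
\Omega_p^{2-k}\int_{\BZ_p^\times}x^{k-2}d\mu_{\fa,a}=\frac{(k-1)!}{\Omega^{k}}\Biggl(\sum_{\xi\in a+\ff\fa^{-1}}\xi^{-k}-\frac1p\sum_{\xi\in a+\ff(\fa\fp)^{-1}}\xi^{-k}\Biggr).
\end{equation}
Let $\sigma:(\CO/\ff)^\times\times\BZ_p^\times\to\CG$ be the continuous homomorphism with $\sigma(\xi,\xi)=\sigma_{(\xi)}$ for $\xi\in\CO$ prime to $\ff\fp$. Its kernel is $\CO^\times$. Writing $\fb=\xi\fa$ in \eqref{2.1} and comparing with \eqref{2.4} gives, for continuous $\phi$,
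\begin{equation}\label{2.5}
\int_\CG\phi\,d\nu_\ff=\frac{\Omega_p^2}{w}\sum_{\fa,a}\int_{\BZ_p^\times}\phi\bigl(\sigma_\fa^{-1}\sigma(a^{-1},x)\bigr)\,x^{-2}\,d\mu_{\fa,a}(x).
\end{equation}
By \eqref{2.4}, for $\eta\in\CO^\times$ the map $x\mapsto\eta^{-1}x$ carries $x^{-2}\mu_{\fa,a}$ to $x^{-2}\mu_{\fa,\eta a}$ on $\BZ_p^\times$. We may therefore drop the factor $1/w$ in \eqref{2.5} and integrate only over $\Delta_0U$, where $\Delta_0\ni1$ is a set of representatives of $\Delta/\CO^\times$.

The map $x\mapsto\sigma(1,x)$ identifies $U$ with the inertia group of $\fp$ in $\Gamma$, whose index $h_0$ divides $h$. Let $\CJ$ be the set of pairs $j=(\fa_j,\eta_j)\in\fC\times\Delta_0$ for which the image $\kappa(\fa_j)$ of $\sigma_{\fa_j}$ in $\Gamma$ lies in $U$. It has $r/h_0$ elements. We denote the pair $(\CO,1)$ by $0$, and put
$$
\theta_j=\kappa(\fa_j)^{-1}\eta_j^{-1}\in\BZ_p^\times .
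$$
Suppose that $\chi$ has order prime to $p$. Write $\chi(\sigma(a,x))=\chi_\ff(a)\chi_\fp(x)$, and put
$$
F_\fa=\sum_a\chi_\ff(a)^{-1}F_{\fa,a},\qquad c_j=\chi(\fa_j)^{-1}\chi_\fp(\eta_j)\eta_j^{-2}.
$$
From now on $E$, $F_\fa$ and $c_j$ stand for their reductions over $\BF$. The curve $E$ is ordinary, with endomorphism ring $\CO$. For $n\geq1$ we write $m=p^n$ and
$$
Z=E[\fp^n]=\operatorname{Spec}\BF[\tau]/(\tau^m).
$$
The ring $\BZ_p$ acts on the group scheme $Z$, and as a divisor $Z$ is $m$ times the origin.

\begin{prop}\label{prop2.2}
If $n\geq e$ and $\ord G_{\chi,\ff}\geq h_0p^{n-e}$, then $\Phi=\sum_{j\in\CJ}c_jF_{\fa_j}\circ[\theta_j]$ is constant on $Z$.
\end{prop}

\begin{proof}
Let $\mu$ be the $\BF$-valued measure attached to $\Phi\in\BF[[\tau]]$. We have to show that $\mu(b+p^n\BZ_p)=0$ for $b\not\equiv0\bmod p^n$. By \eqref{2.5} and the remark following it, $\Omega_p^2\mu$ agrees on $U$ with the reduction of $G_{\chi,\ff}$. The subgroup $1+p^n\BZ_p$ has index $h_0p^{n-e}$ in $\Gamma$, so the hypothesis settles the case $b\in U$. By the same remark, the restriction to $\BZ_p^\times$ of the $j$-th summand of $\mu$ is unchanged when $\eta_j$ is multiplied by an element of $\CO^\times$. Hence $\mu|_{\BZ_p^\times}$ is an eigenvector for $\Delta$, which settles all $b\in\BZ_p^\times$.

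Finally, $\partial=(1+\tau)d/d\tau$ is an invariant derivation on $E$ with $\partial^p=\partial$, and $1-\partial^{p-1}$ corresponds to restriction of measures to $p\BZ_p$. The function $x_E-\partial^{p-1}x_E$ is killed by $\partial$, so it is a $p$-th power. Its only possible pole has order at most $p+1<2p$, so it is constant. Thus $\mu|_{p\BZ_p}$ is supported at $0$.
\end{proof}

\begin{lem}\label{lem2.3}
Put $g=h\,\#\Delta$, and let $j\neq0$. If $\xi_1,\xi_2\in\CO$ are not both zero, have norm at most $Y$, and satisfy $\xi_1\theta_j\equiv\xi_2\bmod p^n$, then $m\leq(4YN\fa_j)^g$.
\end{lem}

\begin{proof}
If $\fa_j^h=(b)$, then $\theta_j^{-g}=b^{\#\Delta}$. So $\theta_j^{-1}$ is an algebraic integer of degree at most $g$ over $K$, whose conjugates have absolute value $(N\fa_j)^{1/2}$. If it lay in $K$ it would generate $\fa_j$, forcing $\fa_j=\CO$, $\eta_j\in\CO^\times$ and $j=0$. Hence the norm of $\xi_1-\xi_2\theta_j^{-1}$ from $K(\theta_j)$ to $K$ is a non-zero element of $\fp^n$, and the bound follows.
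\end{proof}

\medskip
\section{An explicit bound for the $\lambda$-invariant}

Here we replace the multipliers $\theta_j$ by isogenies of small degree. Put
$$
b(i)=i!\,\bigl(4\varphi(\ff)\sqrt{|d_K|}/\pi\bigr)^i .
$$

\begin{prop}\label{prop3.1}
Let $\CJ'\subseteq\CJ$ have $i\geq1$ elements, and let $c'_j\in\BF^\times$ for $j\in\CJ'$. If $\sum_{j\in\CJ'}c'_jF_{\fa_j}\circ[\theta_j]$ is constant on $Z$, then $m\leq b(i)$.
\end{prop}

\begin{proof}
Give $\prod_{j\in\CJ'}\fa_j^{-1}$ the quadratic form $\sum N(\xi_j\fa_j)$. The vectors for which $\xi_j/\theta_j\bmod p^n$ is independent of $j$ form a lattice of rank $2i$ and covolume $m^{i-1}(\sqrt{|d_K|}/2)^i$. The ball
\begin{equation}\label{3.1}
2\varphi(\ff)\sum_j N(\xi_j\fa_j)<m
\end{equation}
has volume $(\pi m/2\varphi(\ff))^i/i!$. Suppose that $m>b(i)$. By Minkowski's theorem the ball contains a non-zero vector $(\xi_j)$ of the lattice. Some $\xi_j$ has $\fp$-adic valuation $v<n$, and hence all of them have valuation $v$. Write $\xi_j\fa_j=\fp^v\fb_j$. The ideals $\fb_j$ are distinct. Indeed, $\fb_j=\fb_l$ implies that $\fa_j=\fa_l$ and that $\eta_j/\eta_l$ is congruent modulo $p$ to an element of $\CO^\times$, whence $j=l$ (note that $\Delta_0=\{1\}$ if $p=2$).

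The function $F_{\fa_j}$ comes from a function of degree $2\varphi(\ff)$ on $E/E[\fa_j]$, whose poles are the points with annihilator $\ff$. The element $\xi_j$ defines an isogeny $E\to E/E[\fa_j]$ with kernel $E[\xi_j\fa_j]$. So $\sum c'_jF_{\fa_j}\circ[\xi_j]$ is a rational function on $E$, of degree less than $m$ by \eqref{3.1}. It is constant on $Z$, hence constant. Now choose $j$ with $N\fb_j$ maximal, and $P\in E(\BF)$ with annihilator $\ff\fb_j$. Then $P$ is a pole of the $j$-th term. It can be a pole of the $l$-th term only if $\fb_j$ divides $\fb_l$, that is, if $l=j$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.2}]
If $\ord G_{\chi,\ff}\geq h_0$, Propositions \ref{prop2.2} and \ref{prop3.1} show that there is a largest $n\geq e$ with $h_0p^{n-e}\leq\ord G_{\chi,\ff}$, and that $p^n\leq b(r/h_0)$. Hence
\begin{equation}\label{3.2}
\ord G_{\chi,\ff}<p^{1-e}h_0\,b(r/h_0)\leq p^{1-e}b(r).
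\end{equation}
This also holds if $\ord G_{\chi,\ff}<h_0$, because $b(1)>2$. Part (i) now follows from \eqref{2.3} and Theorem \ref{thm2.1}.

For (ii), take $\ff=\fp^\ast$, so that $\varphi(\ff)=1$. Here $h$ is odd, $h_0=1$ and $\CJ=\fC$. Let $o_1\leq\dots\leq o_h$ be the numbers $\ord G_{\chi,\ff}$ for the characters $\chi$ of $\Gal(H/K)$. The functions $F_\fa$ do not depend on $\chi$, and the $h$ vectors $(c_j)=(\chi(\fa_j)^{-1})$ are linearly independent over $\BF$. Suppose that $2^{n-2}\leq o_i<2^{n-1}$ with $n\geq2$. Proposition \ref{prop2.2} applies to $h-i+1$ characters, and some non-zero combination of the resulting relations has at most $i$ terms. By Proposition \ref{prop3.1} we get $2^n\leq b(i)$. Thus $o_i<b(i)/2$ for every $i$, and
$$
\lambda(H)<\tfrac12\bigl(b(1)+\dots+b(h)\bigr)<b(h).
$$
If $h$ is a prime with primitive root $2$, the non-trivial characters are conjugate over $\BQ_2$. Their eigenspaces then have a common dimension, which is at most $o_2<16q/\pi^2$. The trivial eigenspace is zero, since $X(K_\infty)=0$ by \cite[Lemma 5.1]{CKL}. Hence $\lambda(H)<2hq$.
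\end{proof}

\medskip
\section{Leading coefficients of functions related on $E[\fp^n]$}

The goal of this section is to show that a relation as in Proposition \ref{prop2.2} makes the leading coefficients of one of the functions satisfy a difference equation.

Fix a non-zero invariant differential $\omega$ on $E$, and a local parameter $t$ at $0$ with $\omega=dt$ at $0$. Let $T$ be a rational function on $E^i$ whose poles near a point $x$ lie on the coordinate hyperplanes through $x$. We write $\Res_xT$ for the iterated residue of $T\omega_1\cdots\omega_i$ at $x$, that is, the coefficient of $\prod dt_j/t_j$ for local parameters $t_j$ on the factors. The same notation is used on \'etale covers of $E^i$.

A homomorphism $y:E^i\to E$ is a linear form with coefficients in $\CO$. We attach to a divisor $\sum n_ly_l^\ast(P_l)$ the Hermitian form $\sum n_l|y_l(z)|^2$ on $\BC^i$. The divisor is ample on an abelian subvariety if this form is positive definite on the corresponding subspace, and an ample line bundle on an abelian variety has no higher cohomology \cite[\S\S16, 21]{Mum}. For a divisor $D$, we write $H^k(D)$ for the cohomology of the sheaf $\CO(D)$.

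Let $s\geq1$, let $\theta_0=1,\theta_1,\dots,\theta_s\in\BZ_p^\times$, and let $\alpha\in\CO\setminus\fp$. Suppose that $f_0,\dots,f_s\in\BF(E)$ are regular at $0$ and outside $E[\alpha]$, have at most double poles, and satisfy
\begin{equation}\label{4.1}
\sum_{l=0}^sf_l\circ[\theta_l]=0\quad\text{on }Z.
\end{equation}
Let $\rho:E[\alpha]\to\BF$ be the restriction of $f_0\cdot(t\circ\alpha)^2$. We make three assumptions.

\begin{enumerate}
\item[(A)] For each rational prime $u$ prime to $\alpha$, there is $\psi(u)\in\BF^\times$ such that $\rho(uP)=\psi(u)\rho(P)$ for all $P\in E[\alpha]$.
\item[(B)] We are given $V>0$ and $\beta_{lj}\in\CO$ for $0\leq l,j\leq s$, with $\beta_{jj}=\alpha\zeta_j$, $0\neq\zeta_j\in\CO$ and $\beta:=\beta_{00}\notin\fp$. On setting $\gamma_{lj}=\beta\beta_{lj}-\beta_{l0}\beta_{0j}$, we have
$$
\beta_{lj}\theta_j\equiv\beta_{jj}\theta_l\bmod p^n,\qquad N\beta_{lj}\leq m/V,\qquad N\gamma_{lj}\leq mN\beta/V .
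$$
\item[(C)] We have $V>2^{s+3}s^2\Pi^2$, where $\Pi$ is a product of $s^2$ distinct primes exceeding $2^s$, each prime to $p$, to $\beta$ and to all non-zero $\gamma_{lj}$.
\end{enumerate}
Put $B=E[\beta]$, an \'etale group of order $N\beta$.

\begin{prop}\label{prop4.1}
Let $x_0,Q_1,\dots,Q_s\in B$. If $\Pi\bigl(\beta_{l0}x_0+\sum_{j\in I}\gamma_{lj}Q_j\bigr)\neq0$ for all $l\geq1$ and all $I\subseteq\{1,\dots,s\}$, then
$$
\sum_{I\subseteq\{1,\dots,s\}}(-1)^{\#I}\rho\Bigl(\zeta_0\bigl(x_0-\sum_{j\in I}\beta_{0j}Q_j\bigr)\Bigr)=0 .
$$
\end{prop}

We prove this by descending induction. Let $0\leq i\leq s$. On $E^i$, with coordinates $x=(x_1,\dots,x_i)$, consider the homomorphisms and divisors
$$
\gamma_l(x)=\sum_{j=1}^i\gamma_{lj}x_j\quad(1\leq l\leq s),\qquad M_k=m\sum_{j=1}^k x_j^\ast B\quad(0\leq k\leq i).
$$
For a tuple $\bQ=(x_0,Q_{i+1},\dots,Q_s)$ of points of $B$ and a positive divisor $v$ of $\Pi$, define, with $I$ running over the subsets of $\{i+1,\dots,s\}$,
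\begin{align*}
A_l(\bQ,v)&=\bigcup_I\Bigl(-\beta_{l0}x_0-\sum_{j\in I}\gamma_{lj}Q_j+E[v]\Bigr),\\
\rho_\bQ(x)&=\sum_I(-1)^{\#I}\rho\Bigl(\zeta_0\bigl(x_0-\sum_{j=1}^i\beta_{0j}x_j-\sum_{j\in I}\beta_{0j}Q_j\bigr)\Bigr)\qquad(x\in B^i),\\
\Lambda_\bQ(T)&=\sum_{x\in B^i}\rho_\bQ(x)\Res_xT .
\end{align*}
Call $\bQ$ \emph{$v$-admissible} if no $A_l(\bQ,v)$ with $1\leq l\leq s$ contains $0$. In that case
$$
D_l(\bQ,v)=2\gamma_l^\ast A_l(\bQ,v),\qquad D(\bQ,v)=\sum_{l=1}^sD_l(\bQ,v)
$$
are effective divisors on $E^i$, with $D_l=0$ if $\gamma_l=0$. Consider the following statement.

\smallskip\noindent
$(S_i)$ \emph{There is $v\mid\Pi$, with at most $s(s-i)$ prime factors, such that $\Lambda_\bQ$ vanishes on $H^0(M_i-D(\bQ,v))$ for every $v$-admissible $\bQ$.}

\smallskip\noindent
As $E^0$ is a point, $(S_0)$ applied to $T=1$ gives Proposition \ref{prop4.1}. So it suffices to prove the next two lemmas.

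\begin{lem}\label{lem4.2}
The statement $(S_s)$ holds, with $v=1$.
\end{lem}

\begin{proof}
On $E^{s+1}$, with coordinates $P_0,\dots,P_s$, put
$$
y_l=\sum_j\beta_{lj}P_j,\qquad Z_j=P_j^\ast Z,\qquad S=y_0^\ast(0),\qquad D'=2\sum_{l\geq1}y_l^\ast(0).
$$
Since $\beta\notin\fp$, the coordinates $P_1,\dots,P_s$ make $S$ an \'etale cover of $E^s$, whose fibre over $0$ is $B$. Let $Y_l$ be the subscheme on which $P_j\in Z$ for all $j\neq l$. It is the base change of $E$ to a local Artin $\BF$-algebra. Define $z_l:Y_l\to E$ by
$$
z_l=\zeta_lP_l+\sum_{j\neq l}[\zeta_j\theta_l/\theta_j]P_j .
$$
By (B) we have $\alpha z_l=y_l$ on $Y_l$, so the poles of $f_l\circ z_l$ are bounded by $2y_l^\ast(0)$. On $Z^{s+1}$ we have $z_l=[\theta_l]z_0$, so $\sum_lf_l\circ z_l=0$ there by \eqref{4.1}.

Let $T\in H^0(\sum_jZ_j-D'-S)$. The residue $R_l=\Res_0\bigl((f_l\circ z_l)T\bigr)$ depends only on the restriction of $f_l\circ z_l$ to $Z^{s+1}$. Hence $\sum_lR_l=0$. To compute $R_l$, multiply $T$ by $\prod_{j\neq l}t(P_j)^m$, restrict to $Y_l$, and take the residue in $P_l$ first. The residue theorem holds on $Y_l$, coefficient by coefficient.

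For $l\geq1$, the zeros of $T$ along $D'$ cancel the poles of $f_l\circ z_l$. There is then no pole on $Y_l$ away from the origin, and so $R_l=0$. Therefore $R_0=0$ too. For $l=0$, the poles away from the origin are simple, and lie on the components of $S\cap Y_0$ through the points $x\in B\setminus\{0\}$. On such a component $z_0$ maps to the \'etale group $E[\alpha]$, so it is the constant $\zeta_0x$. Put $T'=(T/t(y_0))|_S$. As $\rho(0)=0$, the residue theorem gives
\begin{equation}\label{4.2}
0=-\beta R_0=\sum_{x\in B}\rho(\zeta_0x)\Res_xT' .
\end{equation}
The divisor $\sum_jZ_j-D'-2S$ has Hermitian form $m|z|^2-2\sum_{l\geq0}|y_l(z)|^2$, which is positive definite because $V>2(s+1)^2$. Its $H^1$ therefore vanishes, and every section of $\CO(\sum_jZ_j-D')|_S$ occurs as some $T'$. In particular \eqref{4.2} holds for all sections $T'$ of $\CO(\sum_{j\geq1}Z_j-D')|_S$.

Now let $\bQ=(x_0)$ be $1$-admissible. The map
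$$
\varpi(x_1,\dots,x_s)=\Bigl(x_0-\sum_{j\geq1}\beta_{0j}x_j,\ \beta x_1,\dots,\beta x_s\Bigr)
$$
is a finite \'etale cover of a component of $S$ by $E^s$, and $y_l\circ\varpi=\beta_{l0}x_0+\gamma_l$. So it pulls $\sum_{j\geq1}Z_j-D'$ back to $M_s-D(\bQ,1)$. Given $T_1\in H^0(M_s-D(\bQ,1))$, apply \eqref{4.2} to its trace under $\varpi$, extended by zero to the other components. The result is $\beta^s\Lambda_\bQ(T_1)=0$.
\end{proof}

\begin{lem}\label{lem4.3}
For $1\leq i\leq s$, the statement $(S_i)$ implies $(S_{i-1})$.
\end{lem}

\begin{proof}
For this proof, number the forms $\gamma_l$ so that $|\gamma_{1i}|\geq\dots\geq|\gamma_{si}|$, and let $c$ be the number of non-zero $\gamma_{li}$. We work on $E^i$. For $v$-admissible $\bQ$ and $0\leq a\leq c$, define the following objects, all depending on $(\bQ,v)$:
\begin{gather*}
D^{(a)}=\sum_{l>a}D_l,\qquad \CH_a=H^1(M_{i-1}-D^{(a)}),\\
\CP=H^0\bigl(\CO(M_i-D)/\CO(M_{i-1}-D)\bigr).
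\end{gather*}
A function with no pole in the variable $x_i$ has residue zero, so $\Lambda_\bQ$ is defined on $\CP$ by taking local lifts.

\smallskip
\emph{Step 1. The natural maps $\CP\to\CH_0\to\dots\to\CH_c$ are surjective.}
We have $\#A_l\leq2^s\Pi^2$. By (B) and (C), the form $mN\beta\,|z|^2-2\sum_l\#A_l\,|\gamma_l(z)|^2$ is positive definite. So $H^1(M_i-D)=0$, and the coboundary $\CP\to\CH_0$ is onto.

For $\CH_{a-1}\to\CH_a$, it is enough to show that $\CO(M_{i-1}-D^{(a)})|_{D_a}$ has no $H^1$. Now $D_a$ is a disjoint union of multiples of translates of the reduced identity component of $\ker\gamma_a$, and these translates have trivial normal bundle. So it is enough that $M_{i-1}-D^{(a)}$ be ample on this abelian subvariety. On the hyperplane $\gamma_a(z)=0$ we can use the coordinates $z_1,\dots,z_{i-1}$, and there
$$
\gamma_l(z)=\sum_{j<i}\Bigl(\gamma_{lj}-\frac{\gamma_{li}}{\gamma_{ai}}\gamma_{aj}\Bigr)z_j .
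$$
For $l>a$, our numbering shows that these coefficients have norm at most $4mN\beta/V$. Thus the Hermitian form in question is at least
$$
mN\beta\,(1-2^{s+3}s^2\Pi^2/V)\sum_{j<i}|z_j|^2,
$$
which is positive definite by (C).

\smallskip
\emph{Step 2. For $0\leq a\leq c$ there is $v\mid\Pi$, with at most $s(s-i)+a$ prime factors, such that $\Lambda_\bQ$ factors through $\CH_a(\bQ,v)$ for all $v$-admissible $\bQ$.}
For $a=0$ this is $(S_i)$. Assume it for $a-1$ and $v$, and choose a prime $u$ dividing $\Pi/v$. Let $\bQ$ be $uv$-admissible. Then $\bQ$ and $u\bQ$ are $v$-admissible, and
$$
D_l(\bQ,v)\leq D_l(\bQ,uv)=[u]^\ast D_l(u\bQ,v),\qquad M_k\leq[u]^\ast M_k .
$$
Inclusion of sheaves thus gives maps $\iota$ from the spaces $\CP,\CH_{a-1}$ for $(\bQ,uv)$ to those for $(\bQ,v)$. The trace of the \'etale map $[u]:E^i\to E^i$ gives maps $\Tr$ to those for $(u\bQ,v)$. Both commute with $\CP\to\CH_{a-1}$. On $\CP(\bQ,uv)$ we have
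$$
\Lambda_\bQ\circ\iota=\Lambda_\bQ,\qquad \Lambda_{u\bQ}\circ\Tr=u^i\psi(u)\Lambda_\bQ .
$$
The second formula holds because $[u]$ permutes $B^i$, residues vanish outside $B^i$, and $\rho_{u\bQ}(ux)=\psi(u)\rho_\bQ(x)$ by (A). By the inductive hypothesis and Step 1, $\Lambda_\bQ$ therefore comes from a linear form $\Lambda'$ on $\CH_{a-1}(\bQ,uv)$ which factors through both $\iota$ and $\Tr$.

We must show that $\Lambda'$ kills the kernel of $\CH_{a-1}(\bQ,uv)\to\CH_a(\bQ,uv)$. Since the fibres of $\gamma_a$ are disjoint, this kernel is the sum, over $P\in A_a(\bQ,uv)$, of the subspaces
$$
\CK_P=\ker\Bigl(\CH_{a-1}\to H^1\bigl(M_{i-1}-D^{(a-1)}+2\gamma_a^\ast(P)\bigr)\Bigr).
$$
If $P\notin A_a(\bQ,v)$, then $\iota$ kills $\CK_P$, and hence so does $\Lambda'$. Translation of $x_i$ by $R\in E[u]$ preserves $M_{i-1}$ and each $D_l(\bQ,uv)$. It leaves $\Tr$, and hence $\Lambda'$, invariant, and it pulls $\CK_P$ back to $\CK_{P-\gamma_{ai}R}$. As $u$ is prime to $\gamma_{ai}$, the orbit of $P$ is $P+E[u]$. This has more than $2^s$ elements, and it meets each of the at most $2^s$ cosets of $E[v]$ in $A_a(\bQ,v)$ at most once. So every orbit contains a point outside $A_a(\bQ,v)$, and $\Lambda'$ kills every $\CK_P$.

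\smallskip
\emph{Step 3. Conclusion.}
Take $v$ as in Step 2 for $a=c$. Let $\bQ'=(x_0,Q_i,\dots,Q_s)$ be $v$-admissible, and let $\bQ$ be the $v$-admissible tuple obtained by omitting $Q_i$. If $Q_i=0$, then $\rho_{\bQ'}=0$. Otherwise let $\phi\in\BF(E)$ have only simple poles at $0$ and $Q_i$, with residues $1$ and $-1$. Put $Y=E^{i-1}\times\{0,Q_i\}$. For $T'\in H^0(E^{i-1},M_{i-1}-D(\bQ',v))$, we have
$$
T=T'\phi(x_i)\in H^0(M_{i-1}+Y-D^{(c)}),
$$
since $\gamma_l$ does not involve $x_i$ for $l>c$. The restriction of $D(\bQ,v)$ to either component of $Y$ is at most $D(\bQ',v)$. Hence the polar part of $T$ along $Y$ is the image of a section of $\CO(M_{i-1}+Y-D)/\CO(M_{i-1}-D)$, which we view as an element of $\CP$. Its image in $\CH_c$ is zero, because $T$ is a global section. By Step 2 it is killed by $\Lambda_\bQ$. In other words,
$$
0=\sum_{x\in B^{i-1}}\bigl(\rho_\bQ(x,0)-\rho_\bQ(x,Q_i)\bigr)\Res_xT'=\Lambda_{\bQ'}(T').
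$$
This proves $(S_{i-1})$, and with it Proposition \ref{prop4.1}.
\end{proof}

\medskip
\section{A nearly linear bound for the $\fp$-adic $L$-function}

We first check that a primitive character is far from satisfying a difference equation. Write $\nabla_R\phi(x)=\phi(x+R)-\phi(x)$. The majority argument below is a standard one from linearity testing.

\begin{lem}\label{lem5.1}
Let $\fl\nmid p$ be a prime, and let $\psi:(\CO/\fl^k)^\times\to\BF^\times$, with $k\geq1$, be a primitive character, extended by zero. For each $i\geq1$ there are $R_1,\dots,R_i\in\fl^{k-1}/\fl^k$ such that $\nabla_{R_1}\cdots\nabla_{R_i}\psi$ is non-zero at no fewer than $\varphi(\fl^k)/3$ points.
\end{lem}

\begin{proof}
If $k\geq2$, take all $R_j$ equal to some $R\neq0$. The value at a unit $x$ is $\psi(x)(\psi(1+R/x)-1)^i$. By primitivity this is non-zero for at least half of the units.

Let $k=1$. Call a function on $\CO/\fl$ \emph{spread} if it takes no value at more than two thirds of the points. As $\psi$ is spread, it suffices to show that if $\phi$ is spread, then so is some $\nabla_R\phi$. Suppose not, and let $c(R)$ be the majority value of $\nabla_R\phi$. Evaluating $\nabla_{R+R'}\phi(x)=\nabla_R\phi(x+R')+\nabla_{R'}\phi(x)$ at a point where all three terms take their majority values shows that $c$ is additive. Since $p\nmid N\fl$, we get $c=0$. Then $\phi(x)=\phi(x')$ for more than two thirds of all pairs $(x,x')$, so $\phi$ is not spread.
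\end{proof}

\begin{thm}\label{thm5.2}
Let $\chi$ be a ray class character of $K$ of order prime to $p$, and let $\fg$ be the part of its conductor prime to $p$. Put $\ff=\fg\fp^\ast$ and $d=N\ff$. Then
$$
\ord G_{\chi,\ff}\leq C\,d\,(\log 3d)^C
$$
for an effectively computable $C=C(K,p)$.
\end{thm}

\begin{proof}
Since $\chi$ is tamely ramified above $p$, it is a character of $\CG$. All constants below depend effectively on $K$ and $p$ only. Put $s=\#\CJ-1$. By the first inequality of \eqref{3.2}, we may assume that $s\geq1$ and that $d$ is large. Put $\CL=\log d$ and $V=\CL^{2s^2+1}$.

By finiteness of the class number, there is $C_0\geq1$ such that every fractional ideal $\fb$ contains an element of norm at most $C_0N\fb$ with the same $\fp$-adic valuation as $\fb$. By the prime ideal theorem for ideal classes, we can choose $\fC$ with $N\fa\leq C\CL$ for all $\fa\in\fC$. We can then choose $\alpha\notin\fp$ in $\ff\prod_{\fa\in\fC}\fa$ with $N\alpha\leq Cd\CL^h$.

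Let $C_1$ be a large constant, and suppose that $\ord G_{\chi,\ff}\geq hpd\CL^{C_1}$. Choose $n$ with $d\CL^{C_1}\leq m<pd\CL^{C_1}$. Proposition \ref{prop2.2} gives \eqref{4.1} with $f_j=c_jF_{\fa_j}$, after subtracting a constant from $f_0$. The function $\rho$ is supported on the points $aP_\ff$ with $a\in(\CO/\ff)^\times$, where it is a fixed non-zero multiple of $\chi_\ff(a)^{-1}$. So (A) holds.

\smallskip
\emph{Choice of the $\beta_{lj}$.}
The lattices $\fp^n$ fall into finitely many similarity classes. By the pigeonhole principle in $(\BC/\fp^n)^s$, there is thus $C_2\geq1$ with the following property. For any $s$ classes modulo $\fp^n$ and any $Y\geq1$, there is an integer $1\leq\zeta\leq C_2Y^s$ whose products with these classes all have representatives of norm at most $m/Y$.

Put $Y_0=C_0V$ and $Y_1=C_2Y_0^s$. As $C_1$ is large, there is a largest positive integer $\zeta^\ast$ prime to $p$ with $N(\alpha\zeta^\ast)\leq m/(Y_0Y_1^2)$, and then $N(\alpha\zeta^\ast)\geq m/(9Y_0Y_1^2)$. Apply the above property to the classes $\alpha\zeta^\ast\theta_l$ ($l\geq1$), with $Y=Y_0$. We get $\beta_{00}=\alpha\zeta^\ast\zeta$ and $\beta_{l0}\equiv\beta_{00}\theta_l$, all of norm at most $m/Y_0$, and
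\begin{equation}\label{5.1}
|\beta_{l0}|\leq3Y_1|\beta_{00}| .
\end{equation}
Let $p^a\leq Y_1$ be the exact power of $p$ dividing $\zeta$. All $\beta_{l0}$ lie in $\fp^a$. Multiply them, including $\beta_{00}$, by an element of $\fp^{-a}$ of valuation $-a$ and norm at most $C_0p^{-a}$, and replace $n$ by $n-a$. This preserves \eqref{4.1}, \eqref{5.1} and the congruences. We now have $\beta_{00}\in\alpha\CO\setminus\fp$ and $N\beta_{l0}\leq m/V$.

For $j\geq1$, apply the same property to the classes $\alpha\theta_l/\theta_j$ ($l\neq j$), with $Y=16Y_1^2V$. This gives $\zeta_j$, and $\beta_{lj}$ of norm at most $m/Y$ for $l\neq j$. For $C_1$ large, $\beta_{jj}=\alpha\zeta_j$ also has norm at most $m/Y$. Together with \eqref{5.1}, this proves (B).

The product of $p$, $N\beta$ and the non-zero $N\gamma_{lj}$ is at most $d^C$. By Chebyshev's estimate, the primes in (C) can be chosen below $C\CL$. Then $\Pi^2\leq C\CL^{2s^2}$, so (C) holds for large $d$.

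\smallskip
\emph{Common divisors.}
For $j\geq1$, let $\fd$ be either of the ideals $(\alpha,\beta_{0j})$ and $(\beta,\beta_{j0})$. Both are prime to $\fp$. Multiply the congruence $\beta_{0j}\theta_j\equiv\alpha\zeta_j$, respectively $\beta\theta_j\equiv\beta_{j0}$, by a non-zero element of $\fd^{-1}$ of norm at most $C_0/N\fd$. Lemma \ref{lem2.3} gives $m\leq(C\CL m/N\fd)^g$. Since $m<pd\CL^{C_1}$, we conclude for large $d$ that
\begin{equation}\label{5.2}
N\fd\leq d^{1-1/(2g)} .
\end{equation}

\smallskip
\emph{The contradiction.}
By \eqref{5.2}, the ideal $\fd=(\alpha,\beta_{0j})$ is not divisible by $\fg$. So the group $\zeta_0\beta_{0j}B=E[\alpha\fd^{-1}]$ contains $E[\fl_j]$ for some prime $\fl_j\mid\fg$. Factor $\chi_\ff$ by the Chinese remainder theorem, and apply Lemma \ref{lem5.1} at each of the distinct primes among the $\fl_j$. We obtain $R_j\in E[\fl_j]$ such that
$$
\rho'=\nabla_{R_1}\cdots\nabla_{R_s}\rho
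$$
is non-zero at no fewer than $3^{-s}\varphi(\ff)$ points. As $\varphi(\ff)\gg d/\log\log d$, these make up a proportion at least $\CL^{-h-1}$ of $E[\alpha]$.

Choose $Q_j\in B$ with $-\zeta_0\beta_{0j}Q_j=R_j$. By \eqref{5.2} for the ideals $(\beta,\beta_{l0})$, the kernel of $\Pi\beta_{l0}$ on $B$ has order at most $d^{1-1/(2g)}$ for each $l\geq1$; recall that $\Pi$ is prime to $\beta$. Hence Proposition \ref{prop4.1} gives $\rho'(\zeta_0x_0)=0$ for all but at most $s2^sd^{1-1/(2g)}$ points $x_0\in B$. But $\#B\geq d$, and $\zeta_0:B\to E[\alpha]$ is a surjective homomorphism. So $\rho'$ is non-zero on a proportion at most $s2^sd^{-1/(2g)}$ of $E[\alpha]$. For large $d$ this is a contradiction.
\end{proof}

\medskip
\section{Proof of Theorem \ref{thm1.1} and Corollary \ref{cor1.3}}

It remains to control the Euler factors in \eqref{2.2}. For a prime $\fl\neq\fp$, let $n_\fl$ be the number of primes of $K_\infty$ above $\fl$. This is the index of the closed subgroup of $\Gamma$ generated by $\sigma_\fl$. So $\ord(1-\chi(\fl)^{-1}\sigma_\fl^{-1})$ equals $n_\fl$ if $\chi(\fl)$ reduces to $1$, and is $0$ otherwise.

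\begin{lem}\label{lem6.1}
We have $n_\fl\leq C(K,p,\epsilon)(N\fl)^{1+\epsilon}$.
\end{lem}

\begin{proof}
Write $\fl\fa=(\xi)$, with $\fa$ in a fixed finite set of integral ideals prime to $\fp$, and let $\fa^h=(b)$. The element $\sigma_\fl^g$ of $\Gamma$ is $\xi^g/b^{\#\Delta}$. It is different from $1$, and it lies in $\Gamma^{hn_\fl}\subseteq U^{n_\fl}$. So $0<|\xi-\theta|_p\leq C/n_\fl$ for one of the finitely many numbers $\theta$ with $\theta^g=b^{\#\Delta}$. On the other hand, for fixed non-zero algebraic $\theta$ and $\xi\in\CO\setminus\{0,\theta\}$, we have $|\xi-\theta|_p\gg_\epsilon(N\xi)^{-1-\epsilon}$. This is the Roth--Ridout theorem over $K$ \cite[Theorem 6.2.3]{BG}, applied to $1/\xi$ with target $0$ at the infinite place and $1/\theta$ at $\fp$.
\end{proof}

We now prove Theorem \ref{thm1.1}. If $p\nmid[L:K]$, we can use the characters of $\Gal(L/K)$ in Theorem \ref{thm2.1}, and the second assertion follows from \eqref{2.3} and Theorem \ref{thm5.2}. In general, let $\chi$ be one of the at most $[L:K]$ characters in Theorem \ref{thm2.1}. Let $\chi'$ be its component of order prime to $p$, and let $\fg\mid\ff$ be the part of the conductor of $\chi'$ prime to $p$. By \eqref{2.2} and \eqref{2.3},
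$$
\lambda(G_\chi)\leq\ord G_{\chi',\ff\fp^\ast}\leq\ord G_{\chi',\fg\fp^\ast}+\sum_{\fl\mid\ff}n_\fl .
$$
By Theorem \ref{thm5.2} and Lemma \ref{lem6.1}, this is at most $C(K,p,\epsilon)(N\ff)^{1+\epsilon}$. Theorem \ref{thm1.1} follows.

For Corollary \ref{cor1.3}, we count generators in the argument of \cite[\S6]{CKL}. Let $t$ be the number of primes of $L_\infty$ not above $\fp$ which ramify in $J_\infty$, so that $t\leq[L:K]\sum_{\fl\mid\ff}n_\fl$. Their inertia groups in the pro-$p$ group $\Gal(M(J_\infty)/L_\infty)$ have order $p$. The abelianization of this group, modulo these inertia groups, is a quotient of $X(L_\infty)\simeq\BZ_p^{\lambda(L)}$. So the group is generated by $\lambda(L)+t$ elements. Its subgroup $X(J_\infty)$ has index at most $p$, and is therefore generated by $p(\lambda(L)+t)$ elements. Both assertions now follow from Theorems \ref{thm1.1} and \ref{thm1.2} and Lemma \ref{lem6.1}.

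Finally, we justify the remark about the exponent. Let $p=2$ and $K=\BQ(\sqrt{-q})$ as in Theorem \ref{thm1.2}\,(ii), and let $\fl\nmid2$ be a prime. As $h$ is odd and $-1\not\equiv1\bmod\fp^2$, class field theory gives a quadratic extension $L/K$ ramified at $\fl$ and unramified outside $\fl\fp$. Its character $\chi$ satisfies $\lambda(G_\chi)=\ord G_{\chi,\fl}=\ord G_{1,\fl}$, these orders being finite by \eqref{3.2}. By \eqref{2.2} and Theorem \ref{thm2.1},
$$
\lambda(L)\geq n_\fl-1 .
$$
By analogy with the least prime in an arithmetic progression, one expects the least prime which splits completely in the $n$-th layer of $K_\infty/K$ to have norm at most $2^{n(1+o(1))}$. This is not known. If it holds for infinitely many $n$, then Theorem \ref{thm1.1} fails for every exponent less than $1$.

\end{document}
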